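# Irrational asymptotic regularity on a Kummer quartic

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We work over $\mathbb C$. A coherent sheaf $\mathcal F$ on projective space is called $t$-regular when $H^i(\mathcal F(t-i))=0$ for every $i\ge 1$, and $\operatorname{reg}(\mathcal F)$ is the smallest such $t$.

For a homogeneous ideal $I$, the function $\operatorname{reg}(I^r)$ is eventually linear in $r$ ([CHT], [K]). Cutkosky showed that ideal sheaves behave differently, already for nonsingular curves in $\mathbb P^3$. We give a short proof of his result, Theorem 10 of [C2].

Fix integers $a,b,c$ such that $d=b^2+c^2$ is not a square, and put
$$
\lambda_1=a-\sqrt d,\qquad \lambda_2=a+\sqrt d .
$$
We assume throughout that $\lambda_1>2$, whereas [C2] assumes $\lambda_1>7$. In Theorems 4 and 7 we obtain a nonsingular irreducible curve $C\subset\mathbb P^3$ such that, for all $r>0$,
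$$
\operatorname{reg}(\mathcal I_C^r)=[r\lambda_2]+1+\sigma(r),\qquad
\sigma(r)=\begin{cases}0&\text{if } dr^2-1\text{ is a square,}\\ 1&\text{otherwise.}\end{cases}
$$
Here $[\ ]$ denotes the integer part. Thus $\operatorname{reg}(\mathcal I_C^r)/r$ tends to the irrational number $\lambda_2$.

For instance, $a=9$, $b=c=1$ gives
$$
\operatorname{reg}(\mathcal I_C^r)=9r+[r\sqrt2]+1+\sigma(r),
$$
where $\sigma$ vanishes exactly at the solutions $r=1,5,29,169,\dots$ of the Pell equation $s^2-2r^2=-1$. This is the example in the introduction of [C2], where the term $9r$ is missing from the arXiv version.

The proof in [C2] starts from a K3 surface with a prescribed Picard lattice. Its existence is a theorem of Morrison, which rests on the surjectivity of the period map. The surface is embedded as a quartic by Saint-Donat's theory, its cohomology is found from Nakai's criterion and Kodaira vanishing, and the result is transferred to the blow-up of $\mathbb P^3$ along the curve.

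Cutkosky, Ein and Lazarsfeld later identified $\lim\operatorname{reg}(\mathcal I^r)/r$ with a nef threshold ([CEL], Theorem 3.2). They deduced a simpler example from a curve on an abelian surface in $\mathbb P^N$ ([CEL], Examples 1.7 and 1.10). That argument gives only the limit. It also does not reach $\mathbb P^3$, which contains no abelian surface.

Our observation is that an abelian surface only has to map finitely onto a surface in $\mathbb P^3$. We use a single surface for all $(a,b,c)$, the Kummer quartic of the curve $y^2=x^6+1$. Two involutions of this curve give an endomorphism of its Jacobian with eigenvalues $\lambda_1,\lambda_2$, and these eigenvalues govern all the cohomology we need. The existence of the curve and the formula then follow from classical facts on theta functions and one exact sequence. They need no period map, Picard group computation, theory of linear systems on K3 surfaces, Kodaira vanishing or blow-up. Remark 5, which is not needed for them, shows that the calculation also applies to the original curves of [C2].

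Several ideas come from earlier work. The use of abelian surfaces as a source of irrationality goes back to [C1]. The use of a quartic, and the induction on $r$, are from [C2]; our sequence (6) is the direct image of the sequence (12) there. Symmetric matrices of line bundles on products of elliptic curves are applied to the regularity of symbolic powers in [HT].

## 2. Preliminaries on abelian and Kummer surfaces

We use the following property of regularity ([M1], Lecture 14):
$$
\text{if $\mathcal F$ is $t$-regular, then it is $(t+1)$-regular and $\mathcal F(t)$ is globally generated.}\tag1
$$

Let $S\subset\mathbb P^3$ be a normal quartic surface and $H$ a plane section. For a Cartier divisor $D$ on $S$ write $h^i(D)=\dim H^i(S,\mathcal O_S(D))$. The Riemann–Roch formula is
$$
\chi(D)=\tfrac12(D^2)+2.\tag2
$$
Indeed, $\chi(nD)$ is a polynomial in $n$ of degree at most $2$, with quadratic term $\frac12(D^2)n^2$ and constant term $\chi(\mathcal O_S)=2$. It is even by Serre duality, since $\omega_S\cong\mathcal O_S$.

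Let $J=V/\Lambda$ be the Jacobian of a curve of genus $2$, and let $\Theta$ be a symmetric theta divisor. The first Chern class of a divisor $D$ on $J$ is a Hermitian form on $V$. It is additive in $D$, and is unchanged by translations and by $-1$. Let $\langle\ ,\ \rangle$ be the positive definite form belonging to $\Theta$. Given an orthonormal basis for it, we write $N(D)$ for the matrix of the form belonging to $D$. In particular $N(\Theta)$ is the identity matrix.

We quote two classical theorems.

**Theorem 1** (Appell–Humbert, Riemann–Roch and index theorems; [BL], Chapters 2 and 3, or [M2], §§2 and 16).

1. *Every Hermitian form on $V$ whose imaginary part is integral on $\Lambda\times\Lambda$ belongs to a divisor on $J$.*
2. *$(D^2)=2\det N(D)$ for every divisor $D$ on $J$.*
3. *If $\det N(D)\neq0$, then $H^i(J,\mathcal O_J(D))\ne0$ exactly when $i$ is the number of negative eigenvalues of $N(D)$.*

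**Theorem 2** (Kummer's quartic; [BL], Theorem 4.8.1 and Chapter 10). *The system $|2\Theta|$ defines a morphism $\pi:J\to\mathbb P^3$ which identifies $J/\{\pm1\}$ with a quartic surface $S$. The singular points of $S$ are the images of the sixteen $2$-torsion points of $J$.*

## 3. Construction of a curve on a Kummer quartic

Let $\Gamma$ be the genus $2$ curve $y^2=x^6+1$. Take $J$ to be its Jacobian, so that $V=H^0(\Gamma,\Omega^1)^*$ and $\Lambda=H_1(\Gamma,\mathbb Z)$. Let $\pi:J\to S$ be as in Theorem 2. The involutions
$$
\alpha(x,y)=(-x,-y),\qquad \beta(x,y)=(1/x,\,-y/x^3)
$$
of $\Gamma$ act on $V$, preserving $\Lambda$ and $\langle\ ,\ \rangle$. In the basis dual to $dx/y,\ x\,dx/y$ their matrices are
$$
\alpha=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\beta=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
$$
Invariance under $\alpha$ makes the two basis vectors orthogonal, and invariance under $\beta$ gives them equal length. After multiplying both by the same constant, we may assume that the basis is orthonormal. The endomorphism
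$$
M=a+b\alpha+c\beta=\begin{pmatrix}a+b&c\\c&a-b\end{pmatrix}
$$
maps $\Lambda$ into $\Lambda$. Its matrix is real and symmetric, with eigenvalues $\lambda_1,\lambda_2>0$.

Hence $\langle Mu,v\rangle$ is a positive definite Hermitian form whose imaginary part is integral on $\Lambda\times\Lambda$. By parts 1 and 3 of Theorem 1, there is an effective divisor $Z$ on $J$ with $N(Z)=M$. Translate $Z$ so that it misses the sixteen $2$-torsion points. Then $A=\pi_*Z$ misses the singular points of $S$, so it is a Cartier divisor, and $\pi^*A=Z+(-1)^*Z$. Therefore
$$
N(\pi^*A)=2M,\qquad N(\pi^*H)=2.
$$

**Lemma 3.** *Let $m,r\in\mathbb Z$ with $r\ne0$, and let $D=mH-rA$. Then*
$$
(D^2)=4(m-r\lambda_1)(m-r\lambda_2),\tag3
$$
$$
h^i(D)=0\ \text{ unless $i$ is the number of indices $j\in\{1,2\}$ with } m<r\lambda_j.\tag4
$$

*Proof.* The matrix $N(\pi^*D)=2(m-rM)$ has eigenvalues $2(m-r\lambda_j)$, which are nonzero because the $\lambda_j$ are irrational. Since $\pi$ has degree $2$, part 2 of Theorem 1 gives (3).

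The sheaf $\mathcal O_S$ is the invariant summand of $\pi_*\mathcal O_J$, and $\pi$ is finite. By the projection formula, $H^i(S,\mathcal O_S(D))$ is a summand of $H^i(J,\mathcal O_J(\pi^*D))$. So part 3 of Theorem 1 gives (4). ∎

**Theorem 4.** *A general member $C$ of $|A|$ is a nonsingular irreducible curve contained in the nonsingular locus of $S$. The divisors $D=mH-rC$ with $r\neq0$ satisfy (3) and (4).*

*Proof.* Since $\lambda_1>2$, (4) gives $h^1(A-H)=h^2(A-2H)=0$. Thus $\mathcal O_S(A)$ is $0$-regular, and it is globally generated by (1). A general $C\in|A|$ therefore misses the singular points of $S$, and is nonsingular by Bertini's theorem. It is connected because $h^1(-C)=0$, again by (4). The last assertion is Lemma 3. ∎

By (3) and adjunction, $C$ has degree $4a$ and genus $2(a^2-d)+1$, as do the curves of [C2].

**Remark 5.** The curves of [C2] also satisfy (3) and (4). There $S$ is a nonsingular quartic with intersection form $4x^2-4y^2-4z^2$, and $H=(1,0,0)$, $C=(a,b,c)$. This gives (3) for $D=mH-rC$.

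The self-intersection of an irreducible curve on this surface is at least $-2$ by adjunction, and is divisible by $4$. So every effective divisor is nef. If $(D^2)<0$, then neither $D$ nor $-D$ has a section, and $h^0(D)=h^2(D)=0$. If $(D^2)>0$, let $D'$ be whichever of $\pm D$ has positive degree. Then $h^2(D')=h^0(-D')=0$, so $D'$ has a section by (2). Hence $D'$ is nef and big, and $h^1(D')=0$ by the Kawamata–Viehweg vanishing theorem ([L], Theorem 4.3.1). Since $(D\cdot H)=4(m-ar)$, Serre duality now gives (4).

## 4. Calculation of the regularity

Let $C$ be any nonsingular curve in the nonsingular locus of a normal quartic $S$, such that the divisors $D=mH-rC$ with $r>0$ satisfy (3) and (4). This covers the curves of Theorem 4 and those of Remark 5.

Our assumptions imply $d\ge2$ and $a\ge4$. For $r>0$ set
$$
m_r=ar+\left[\sqrt{dr^2-2}\,\right].
$$

**Lemma 6.** *For $r>0$, the sheaf $\mathcal O_S(-rC)$ is $(m_r+2)$-regular, and $h^1(m_rH-rC)\neq0$.*

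*Proof.* Let $D=(ar+k)H-rC$, where $k\ge0$ is an integer. By (4), $h^2(D)=0$, and also $h^1(D)=0$ if $k>r\sqrt d$. If $k<r\sqrt d$, then $h^0(D)=0$ by (4), so (2) and (3) give
$$
h^1(D)=-\chi(D)=2(dr^2-k^2-1).\tag5
$$
Thus $h^1(D)\ne0$ exactly when $k^2\le dr^2-2$, that is, when $ar+k\le m_r$. Both assertions follow. ∎

**Theorem 7.** *For every $r>0$,*
$$
\operatorname{reg}(\mathcal I_C^r)=m_r+2=[r\lambda_2]+1+\sigma(r).
$$
*Consequently $\displaystyle\lim_{r\to\infty}\frac{\operatorname{reg}(\mathcal I_C^r)}{r}=\lambda_2$, which is irrational.*

*Proof.* Multiplication by the equation of $S$ and restriction to $S$ give an exact sequence
$$
0\to\mathcal I_C^{r-1}(-4)\to\mathcal I_C^r\to\mathcal O_S(-rC)\to0.\tag6
$$
Exactness is clear away from $C$. At a point of $C$ write $\mathcal I_C=(f,g)$, where $f$ defines $S$ and $g$ is a nonzerodivisor modulo $f$. Then $\mathcal I_C^r=f\mathcal I_C^{r-1}+(g^r)$, and $ug^r\in(f)$ forces $u\in(f)$. Hence $\mathcal I_C^r\cap(f)=f\mathcal I_C^{r-1}$, as required.

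We prove $\operatorname{reg}(\mathcal I_C^r)=m_r+2$ by induction on $r$. The left term of (6) has regularity $4$ if $r=1$, and $m_{r-1}+6$ if $r>1$. Since $m_1\ge a\ge 4$ and $m_r\ge m_{r-1}+a$, this term is $(m_r+2)$-regular in both cases, by (1). So is the right term, by Lemma 6, and therefore so is $\mathcal I_C^r$.

The regularity of the left term also gives $H^2(\mathcal I_C^{r-1}(m_r-4))=0$. Thus $H^1(\mathcal I_C^r(m_r))$ maps onto $H^1(\mathcal O_S(m_rH-rC))$, which is nonzero by Lemma 6. So $\mathcal I_C^r$ is not $(m_r+1)$-regular, and by (1) its regularity is $m_r+2$.

Finally let $n=[r\sqrt d]$, so that $[r\lambda_2]=ar+n$. Then $n^2\le dr^2-1$, with equality exactly when $\sigma(r)=0$. Hence $[\sqrt{dr^2-2}\,]=n-1+\sigma(r)$, which is the second equality. ∎

Taking $k=n$ in (5) shows that $\sigma(r)=0$ if and only if $h^1([r\lambda_2]H-rC)=0$. This is the definition of $\sigma$ in [C2], so Theorem 7 contains Theorem 10 of that paper for every $(a,b,c)$ allowed there. The weaker hypothesis $\lambda_1>2$ also admits $(a,b,c)=(4,1,1)$, which gives a curve of degree $16$ and genus $29$ with limit $4+\sqrt2$.
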